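# Phase Transition of Random Non-Uniform Hypergraphs on Expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random hypergraphs on $N$ vertices in which every possible edge, of any size up to a constant, has its own probability. We assume that the model is regular, that its codegree matrix has a spectral gap, and that its codegrees tend to zero. If the model is vertex-transitive, or if its codegrees are $o(1/\log N)$, we prove that the phase transition has a critical window of width $N^{-1/3}$, in which the component sizes have the Erdős–Rényi scaling limit. For graphs, this covers all vertex-transitive expanders of diverging degree, with no condition on girth. We then determine the critical window for the $j$-components of a random uniform hypergraph on $n$ points. Its width is $n^{-j/3}$, and for $j\ge4$ it does not contain the threshold given by the branching process approximation.

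## 1. Introduction

Erdős and Rényi [11] showed that a random graph on $N$ vertices acquires a giant component when its mean degree passes $1$. The change takes place in a window of width $N^{-1/3}$, where the largest components have order $N^{2/3}$. Janson, Knuth, Łuczak and Pittel [16] described their cycles, and Aldous [2] found the limit law of their sizes.

The same picture holds for uniform hypergraphs [21, 17, 6]. De Panafieu [20] gave a weight to each edge size, and found that the law of the complex components at the critical point does not depend on those weights. He asked about weights that vary with the number of vertices, and about inhomogeneous models. Behind these questions lies a broader one: which random hypergraphs have the Erdős–Rényi phase transition? The enumerative proofs require all edges of a given size to be equally likely.

That requirement already fails for high-order connectivity. There, the objects to be connected are the $j$-subsets of $n$ points, and an edge joins all the $j$-subsets it contains. Cooley, Kang and Person [9] located the threshold. Cooley, Kang and Koch [8] found the size of the giant component at $1+\varepsilon$ times the threshold, provided that $\varepsilon\to0$, $\varepsilon^3n^j\to\infty$ and $\varepsilon^2n^{1-2\delta}\to\infty$ for some $\delta>0$. For $j\ge2$, the last condition leaves open both the width and the position of the critical window.

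For random subgraphs of transitive graphs, the orders of magnitude in the window follow from the triangle condition [7], and they are known for expanders of large girth [19]. The closest result to ours is the scaling limit of Blanc-Renaudie, Broutin and Nachmias [5]. It holds for the hypercube and for transitive graphs satisfying random walk conditions introduced in [13], among them a triangle sum of order $o(1/\log N)$. Unlike our result, it also describes the metric structure of the components.

We prove that the scaling limit of the sizes follows from expansion. In the transitive case, the codegrees may tend to zero arbitrarily slowly and short cycles are allowed. When the codegrees are $o(1/\log N)$, no symmetry is needed. To our knowledge, both statements are new even for graphs.

As in [4, 5], we stop just before the window and compare the later evolution with the multiplicative coalescent. The diagram bounds are in the style of Aizenman and Newman [1]. The main new steps are a differential inequality for the trace of a power of the connection matrix, and a pair of inequalities that control connections outside an arbitrary set of vertices.

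Section 2 presents the model and the main theorem. Section 3 collects inequalities on connections, and Section 4 applies them to subcritical hypergraphs. Section 5 bounds the component sizes in the window. Section 6 shows that two components merge at a rate proportional to the product of their sizes. The main theorem is proved in Section 7, and Section 8 treats high-order components.

## 2. Presentation of the Model

Let $V$ be a set of $N$ vertices. Each subset $e\subset V$ with $2\le|e|\le k$ has a weight $\omega_e\ge0$. Copies of $e$ arrive according to a Poisson process of rate $\omega_e$, independently for different subsets. The hypergraph $G_t$ consists of the copies that have arrived by time $t$, so it contains $e$ with probability $1-\exp(-t\omega_e)$. Its components, by decreasing size, are $\mathcal C_1,\mathcal C_2,\dots$

The *codegree matrix* $P$ has zero diagonal and
$$P(u,v)=\sum_{e\ni u,v}\omega_e\qquad(u\ne v).$$
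We write $\eta$ for its largest entry. The model is *transitive* if the permutations of $V$ that preserve the weights act transitively. We fix $k$ and $\rho\in[1/2,1)$, and consider a sequence of models with the following properties.

- **(H1)** Every row of $P$ sums to $1$.
- **(H2)** Apart from the simple eigenvalue $1$, the eigenvalues of $P$ lie in $[-\rho,\rho]$.
- **(H3)** $\eta\to0$, and therefore $N\to\infty$.
- **(H4)** Either the models are transitive, or $\eta\log N\to0$.

The edge sizes enter the scaling through
$$\gamma=1+\frac1N\sum_e\omega_e|e|(|e|-1)(|e|-2)\in[1,k-1].$$
When the weights depend only on the edge sizes, this corresponds to the parameter $\gamma$ of [20].

Let $\ell^2_\downarrow$ be the space of nonincreasing, nonnegative, square-summable sequences, and set $\sigma_r(x)=\sum_ix_i^r$. Given masses $x$ and a time $q$, join each pair $i,j$ independently with probability $1-\exp(-qx_ix_j)$. The ordered masses of the resulting components form the *multiplicative coalescent* at time $q$. We denote its semigroup by $\Pi_q$.

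Let $B$ be a standard Brownian motion. Let $Z(\lambda)$ be the ordered sequence of lengths of the excursions of $B(s)+\lambda s-s^2/2$ above its running minimum. We use two results of Aldous [2, Propositions 4 and 5]. First, consider a sequence of finite vectors $x$ and times $q$ such that
$$\frac{\sigma_3(x)}{\sigma_2(x)^3}\to1,\qquad q-\frac1{\sigma_2(x)}\to\lambda,\qquad\frac{\max_ix_i}{\sigma_2(x)}\to0.\tag{1}$$
Then the coalescent started from $x$, at time $q$, converges in law to $Z(\lambda)$ in $\ell^2_\downarrow$. Second, $\Pi_q$ preserves the bounded continuous functions on $\ell^2_\downarrow$. The Markov process with semigroup $\Pi$ and marginals $Z(\lambda)$ is the *standard* multiplicative coalescent.

**Theorem 1.** *Assume (H1)–(H4). There is a time $t_c=t_c(N)$, with*
$$1\le t_c\le1+O(\eta)+o(N^{-1/3}),$$
*such that for every real $\lambda$, at time $t=t_c+(\lambda+o(1))\gamma^{2/3}N^{-1/3}$,*
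$$\gamma^{1/3}N^{-2/3}\big(|\mathcal C_1|,|\mathcal C_2|,\dots\big)\longrightarrow Z(\lambda)$$
*in law in $\ell^2_\downarrow$. At the times $t_c+\lambda\gamma^{2/3}N^{-1/3}$, the finite-dimensional distributions in $\lambda$ converge to those of the standard multiplicative coalescent.*

For a $D$-regular graph, take $\omega_e=1/D$ on its edges, so that $\eta=1/D$ and $\gamma=1$. The theorem then applies to bond percolation on all transitive graphs satisfying (H2) with $D\to\infty$, and on all regular graphs satisfying (H2) with $D/\log N\to\infty$.

Because it holds along every such sequence, it also gives information at bounded degree. For each $a>0$ there is $D_0(\rho,a)$ with the following property. Every transitive graph of degree at least $D_0$ satisfying (H2) has a percolation parameter at which the rescaled sizes are within Prokhorov distance $a$ of $Z(0)$.

## 3. Inequalities on Connections

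Throughout, $t\le2$ and $N$ is large. The letter $C$ denotes constants that depend only on $k$ and $\rho$. Inequalities between matrices or vectors are entrywise. We write $J$ for the all-ones matrix and $\|A\|$ for the largest entry of a nonnegative matrix $A$. By (H1), $\sum_{e\ni v}\omega_e\le1$ for every $v$.

Let $\mathcal C(v)$ be the component of $v$ in $G_t$, and set
$$T(u,v)=\mathbb P(v\in\mathcal C(u)),\qquad\chi(v)=\mathbb E|\mathcal C(v)|.$$
The mean and the maximum of $\chi$ are $\bar\chi$ and $\chi_*$. The matrix $T$ is positive semidefinite, being an average of block matrices of ones. A prime refers to an earlier time $t'\le t$. An edge of $G_t$ is *late* if it arrived after $t'$, and *early* otherwise.

For $S\subset V$, the hypergraph $G_t^S$ is obtained by deleting $S$ and all edges that meet it. The corresponding quantities are $T^S$ and $\chi^S$, extended by zero on $S$. If we expose the components of some vertices and their union is $S$, the rest is distributed as $G_t^S$. Hence, for nonnegative $f$ and nonnegative nondecreasing $g$,
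$$\mathbb E\big[f(\mathcal C(u))\,g(|\mathcal C(v)|);\ \mathcal C(u)\ne\mathcal C(v)\big]\le\mathbb Ef(\mathcal C(u))\ \mathbb Eg(|\mathcal C(v)|).\tag{2}$$

We use two standard tools. The BK inequality [3] bounds the probability that increasing events occur on disjoint sets of edges by the product of their probabilities. It extends to our Poisson model by discretizing time. Mecke's formula [18] computes an expected sum over edges of $G_t$ by adding those edges to an independent copy of $G_t$ and weighting them by their intensities.

We call a nonnegative matrix $A$ *$s$-spread*, where $s\ge1$, if
$$A\le g(P)+sJ/N$$
for a polynomial $g$ with nonnegative coefficients such that $g(1)\le s$ and $g(\rho)\le4/(1-\rho)$. The identity $I$ is $1$-spread.

**Lemma 2.** *Consider a product, in any order, of three matrices that are $s_1$-, $s_2$- and $s_3$-spread and of any number of factors $P$. Its off-diagonal entries are at most $C(\eta+s_1s_2s_3/N)$. If there is at least one factor $P$, so are its diagonal entries.*

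*Proof.* The columns of $P$ have squared Euclidean norm at most $\eta$. So (H2) gives $P^i(u,v)\le1/N+\eta\rho^{i-2}$ for $i\ge2$, and this is clear for $i=1$. The product is at most $g(P)+7s_1s_2s_3J/N$, where $g(1)\le s_1s_2s_3$ and $g(\rho)\le C$. The constant term of $g$ affects only the diagonal, and it vanishes if there is a factor $P$. ∎

From now on, we write
$$\delta=t-t',\qquad Q=\delta T'P,\qquad R=\sum_{i=0}^{K-1}Q^iT',$$
where $t'$ and the integer $K$ will be chosen in Section 4.

**Lemma 3.** *For all sets $S,U\subset V$, every nonnegative matrix $W$ and every integer $r\ge1$,*
$$T^S\le R+Q^KT^S,\qquad\frac{dT}{dt}\le TPT,\tag{3}$$
$$\chi^S-\chi^{S\cup U}\le C\chi_*(I+TP)\mathbf 1_U,\tag{4}$$
$$\mathbb E\big[|\mathcal C(u)|;\ w\in\mathcal C(u)\big]\le C\chi_*\,\big(T(I+P)T\big)(u,w),\tag{5}$$
$$\mathbb E\langle\mathbf 1_{\mathcal C'(v)},W\mathbf 1_{\mathcal C(v)}\rangle\le C\chi'_*\,\|T'WT\|,\tag{6}$$
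$$\mathbb E|\mathcal C(v)|^r\le C_r\chi_*^{2r-1}.\tag{7}$$

*Proof.* Cut a path at its first late edge, if it has one. The BK inequality gives $T^S\le T'+QT^S$. Iterating gives the first part of (3), and letting $t'\to t$ with $S=\emptyset$ gives the second.

Inequality (4) is trivial on $S\cup U$. For another vertex $v$, consider a vertex $y$ connected to $v$ in $G_t^S$ but not in $G_t^{S\cup U}$. Cut a path from $v$ to $y$ at its first edge that meets $U$. The path enters this edge at a vertex $z\notin U$. The edges through $z$ that meet $U$ have total weight at most $(P\mathbf 1_U)(z)$. There are at most $k$ exit vertices, and the sum over $y$ contributes at most $\chi_*$. This proves (4).

Suppose that $a\in\mathcal C'(v)$ and $b\in\mathcal C(v)$. Take an early path from $v$ to $a$. Follow a path from $b$ to $v$ until it first reaches a vertex $z$ of an edge of the early path. If the early path is empty, take $z=v$. By the BK inequality,
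$$\mathbb P\big(a\in\mathcal C'(v),\,b\in\mathcal C(v)\big)\le\sum_{p,p',z}T'(v,p)\,D(p,p',z)\,T'(p',a)\,T(z,b),$$
where $D(p,p',z)=\mathbf 1_{p=p'=z}+2\sum_{e\ni p,p',z}\omega_e$. We have $\sum_zD(p,p',z)\le C(I+P)(p,p')$ and $\sum_{p',z}D(p,p',z)\le C$. These two bounds give (5) and (6) respectively.

Inequality (7) is the tree-graph bound of [1]. Join $v$ and $r$ other vertices, not necessarily distinct, by a minimal tree in the vertex–edge incidence graph. Cutting at the marked and branching nodes leaves at most $2r-1$ edge-disjoint paths, arranged in one of boundedly many shapes. Apply the BK inequality and sum from the leaves. Each path contributes at most $\chi_*$, and each branching edge a bounded factor. ∎

The next two lemmas are lower bounds.

**Lemma 4.** *Suppose that $T$ is $s$-spread. Let $v_1,\dots,v_m$ be distinct vertices, with $m\le3k$, and let $r\le m$. Then*
$$\mathbb E\Big[\prod_{i\le r}|\mathcal C(v_i)|;\ \mathcal C(v_1),\dots,\mathcal C(v_m)\text{ distinct}\Big]\ge\prod_{i\le r}\chi(v_i)-C\Big(\eta+\frac{s^3}N\Big)\chi_*^r.$$
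*Consequently,*
$$\frac{d\bar\chi}{dt}\ge\frac{\langle\chi,P\chi\rangle}N-C\Big(\eta+\frac{s^3}N\Big)\chi_*^2.\tag{8}$$

*Proof.* Put $g_i=|\mathcal C(v_i)|$ and $\mu_i=\chi_*$ for $i\le r$, and $g_i=\mu_i=1$ for $i>r$. Expose the first $i-1$ components and call their union $S$. The conditional mean of $g_i\mathbf 1_{v_i\notin S}$ is at least
$$\mathbb Eg_i-C\mu_i\big((I+TP)\mathbf 1_S\big)(v_i).$$
This follows from (4) if $i\le r$, and is clear otherwise.

Split $S$ into the components $\mathcal C(v_j)$, $j<i$. For each $j$, we bound the expectation of the error multiplied by $g_1\cdots g_{i-1}$, on the event that the first $i-1$ components are distinct. Exposing $\mathcal C(v_j)$ first, each other factor $g_l$ contributes at most $\mu_l$. By (5) and Lemma 2,
$$\mathbb E\big[g_j\,((I+TP)\mathbf 1_{\mathcal C(v_j)})(v_i)\big]\le C\mu_j\big((I+TP)T(I+P)T\big)(v_i,v_j)\le C\mu_j\Big(\eta+\frac{s^3}N\Big).$$
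Induction on $i$ proves the first claim.

For (8), note that $N\bar\chi=\mathbb E\sum_i|\mathcal C_i|^2$. If the vertices of $e$ lie in distinct components, adding $e$ increases this sum by $\sum_{u\ne v\in e}|\mathcal C(u)||\mathcal C(v)|$, over ordered pairs. Apply the first claim and sum with the weights $\omega_e$. ∎

**Lemma 5.** *Suppose that $T$ is $s$-spread, that $T'$ is $s'$-spread, and that $\delta\chi'_*\le2$. For every $S\subset V$,*
$$\chi^S\ge\mathbf 1+Q\chi^S-C\chi_*\Big[\Big(\eta+\frac{s's^2}N\Big)\mathbf 1+(I+T'P)\mathbf 1_S\Big].$$

*Proof.* The inequality is trivial on $S$. Fix $v\notin S$ and work in $G_t^S$. Let $e$ be a late edge and let $a,w$ be distinct vertices of $e$. Say that $(e,a,w)$ *leads to* $y$ if, after this copy of $e$ is removed,
$$a\in\mathcal C'(v),\qquad y\in\mathcal C(w),\qquad e\cap\mathcal C(v)=\{a\},\qquad e\cap\mathcal C(w)=\{w\}.$$
Then $y\ne v$, and $e$ lies on every path from $v$ to $y$.

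At most one triple leads to a given $y$. Indeed, $e$ determines $a$ and $w$. If two different edges led to $y$, the later one on a path from $v$ to $y$ would be reachable from $v$ by early edges, which would bypass the other.

Write $A=\mathcal C'(v)$ and $U=\mathcal C(v)$. By Mecke's formula,
$$\chi^S(v)\ge1+\delta\sum_{e\cap S=\emptyset}\omega_e\sum_{a\ne w\in e}\mathbb E\big[|\mathcal C(w)|;\ a\in A,\ e\cap U=\{a\},\ e\cap\mathcal C(w)=\{w\}\big].$$
Expose the edges that meet $U$. On the event $a\in A$, the conditional expectation is at least
$$\chi^{S\cup U}(w)-\chi_*\,|(e\setminus\{a\})\cap U|-C\chi_*\Big(\eta+\frac{s^2}N\Big).$$
The last term accounts for another vertex of $e$ lying in $\mathcal C(w)$, by (5) and Lemma 2. We bound $\chi^{S\cup U}(w)$ by (4). Restoring the edges through $a$ that meet $S$ costs at most $k\chi_*(P\mathbf 1_S)(a)$. Therefore
$$\chi^S(v)\ge1+\delta\,\mathbb E\langle\mathbf 1_A,P\chi^S\rangle-C\delta\chi_*\,\mathbb E\Big[\Big(\eta+\frac{s^2}N\Big)|A|+\langle\mathbf 1_A,P(I+TP)\mathbf 1_U\rangle+\langle\mathbf 1_A,P\mathbf 1_S\rangle\Big].$$

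By (6) and Lemma 2, the three terms in the last expectation contribute at most
$$C\chi'_*\Big(\eta+\frac{s's^2}N\Big)+(T'P\mathbf 1_S)(v).$$
Finally, (4) at time $t'$ gives
$$\delta\,\mathbb E\langle\mathbf 1_A,P\chi^S\rangle\ge(Q\chi^S)(v)-C\delta\chi_*\chi'_*\big((I+T'P)\mathbf 1_S\big)(v).$$
Since $\delta\le2$ and $\delta\chi'_*\le2$, the lemma follows. ∎

## 4. Subcritical Hypergraphs

Define $t_\theta$ by $\bar\chi(t_\theta)=\theta N^{1/3}$, and let
$$I_\theta=\big[t_\theta,\ t_\theta+2\theta^{-1}N^{-1/3}\big].$$
For small $\theta$, this interval starts just before the critical window and extends well past its center. The next theorem is the only place where (H4) is used.

**Theorem 6.** *There is a constant $\theta_0>0$ such that $\bar\chi$ reaches $\theta_0N^{1/3}$ and the following holds.*

*(a) Uniformly over the times at which $N^{1/10}\le\bar\chi\le\theta_0N^{1/3}$, the matrix $T$ is $C(\bar\chi+N^{1/8})$-spread, $\chi(v)\sim\bar\chi$ uniformly in $v$, and*
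$$\frac{d\bar\chi}{dt}\ge\frac{\bar\chi^2}2,\qquad1\le t+\frac1{\bar\chi}\le1+C\Big(\eta+N^{-5/8}+\frac{\bar\chi^2}N\Big).$$

*(b) Fix $\theta\le\theta_0$. One can choose $t'$ and $K=O(\log N)$, with $K\eta\to0$, so that uniformly for $t\in I_\theta$:*

- *$\delta\chi'_*\le2$, and the row sums of $Q,Q^2,\dots,Q^K$ are bounded;*
- *$Q^K(u,v)\sim1/N$ uniformly in $u$ and $v$;*
- *$R$ is $N^{1/8}$-spread, and $T$ is $C(\chi_*+N^{1/8})$-spread.*

*Proof.* Let $K_0=\lceil2\log N/\log(1/\rho)\rceil$, so that $|P^{K_0}(u,v)-1/N|\le N^{-2}$. For $t<1$, inequality (3) with $t'=0$ and $K=1$ gives $\chi_*\le1/(1-t)$. Hence $t+1/\bar\chi\ge1$ at all times.

**The case $\eta\log N\to0$.** Take $t'=0$ and $K=K_0$, so that $T'=I$ and $Q=tP$. For $t\le1+1/K$, the matrix $R$ is $3K$-spread. By (3), $\chi_*\le C(K+\bar\chi)$ and $T$ is $C(K+\bar\chi)$-spread.

Put $\beta=\eta+(K+\bar\chi)^2/N$. As long as $\bar\chi\le N^{1/3}$, we have $K\beta\to0$. Averaging Lemma 5 over the vertices, with $S=\emptyset$, gives
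$$1+(t-1)\bar\chi\le C(K+\bar\chi)\beta.$$
At $t=1+1/K$ the left side equals $(K+\bar\chi)/K$, so $\bar\chi$ must reach $N^{1/3}$ before that time. For $N^{1/10}\le\bar\chi\le N^{1/3}$, the same inequality gives the upper bound on $t+1/\bar\chi$.

It follows that $t=1+o(1/K)$ in this range and on $I_\theta$. Thus $Q^K(u,v)\sim1/N$, and (b) holds. In the range of (a), inequality (3) gives $\chi(v)\le(1+o(1))\bar\chi$, and $K$ iterations of Lemma 5 give $\chi(v)\ge(1-o(1))\bar\chi$. The bound on the derivative follows from (8) if $\theta_0$ is small.

**The transitive case.** Here $\chi$ does not depend on the vertex, and we treat it as a number. Set $K=\lceil40/(1-\rho)\rceil$ and $c=1/(100K)$. Choose a constant $\zeta\in(0,1/2)$ such that $(1+\zeta)\rho\le(1+\rho)/2$ and $(1+\zeta)^{K_0}\le N^c$. Let
$$g_0(z)=\sum_{i<K_0}(1+\zeta)^iz^i.$$
For $t\le1+\zeta$, inequality (3), applied from time $0$ with $K_0$ steps, gives
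$$T\le g_0(P)+2N^c\chi J/N.\tag{9}$$

So $T$ is $N^{1/8}$-spread while $t\le1+\zeta$ and $\chi\le N^{1/10}$. With $\beta=\eta+N^{-5/8}$, inequalities (3) and (8) give, in this range,
$$(1-C\beta)\chi^2\le\frac{d\chi}{dt}\le\chi^2.\tag{10}$$
Hence $\chi$ reaches $N^{1/10}$ at a time $t'$ satisfying $t'+1/\chi'\le1+C\beta$. This is our choice of $t'$.

The factor $N^c$ in (9) is too large for the critical window, and we now remove it. Let $T_\perp=T-\chi J/N$. This matrix is positive semidefinite, with eigenvalues at most $\chi$. Put
$$H=\frac{\operatorname{tr}T_\perp^K}{\chi^K}=\frac{\operatorname{tr}T^K}{\chi^K}-1.$$
Since $T$ has nonnegative entries, (3) and (H2) give
$$\frac d{dt}\operatorname{tr}T^K\le K\operatorname{tr}(T^{K+1}P)\le K\chi^{K+1}(1+\rho H).$$
Combining this with (10), for $t\le t'$ we obtain
$$\frac{dH}{dt}\le K\chi\big(1+\rho H-(1-C\beta)(1+H)\big)\le K\chi\Big(C\beta-\frac{1-\rho}2H\Big).$$
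Now $H(0)=N-1$, and (10) gives $\int_0^{t'}\chi\,dt\ge\log\chi'=\frac1{10}\log N$. By Grönwall's lemma,
$$H(t')\le N^{-1}+C\beta\to0.$$

Write $(T'P)^K=\chi'^KJ/N+A$, where $A=(T'_\perp P)^K$. By Hölder's inequality for Schatten norms, the trace norm of $A$ is at most $\chi'^KH(t')$. The matrices $|A|=(A^{\mathsf T}A)^{1/2}$ and $|A^{\mathsf T}|$ are invariant under the symmetries of the model, so their diagonals are constant. The polar decomposition then gives
$$|A(u,v)|\le\sqrt{|A^{\mathsf T}|(u,u)\,|A|(v,v)}\le\chi'^KH(t')/N.$$
Therefore, uniformly in $u$ and $v$,
$$Q^K(u,v)=(1+o(1))\,(\delta\chi')^K/N.\tag{11}$$

Assume now that $\delta\le2/\chi'$. Substitute (9), at time $t'$, into $R$. The terms without $J$ form the polynomial $g_0(z)\sum_{i<K}(\delta zg_0(z))^i$, which is at most $2g_0(z)$ on $[0,1]$. The other terms add up to at most $CN^{1/10+cK}J/N$. So $R$ is $N^{1/8}$-spread. By (3) and (11), $T$ is $C(\chi+N^{1/8})$-spread.

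Inequalities (3) and (8) now give
$$0\le\frac d{dt}\Big(t+\frac1\chi\Big)\le C\Big(\beta+\frac{\chi^3}N\Big).$$
The right side is at most $1/2$ while $\chi\le\theta_0N^{1/3}$, if $\theta_0$ is small. Hence $d\chi/dt\ge\chi^2/2$, and $\chi$ reaches $\theta_0N^{1/3}$ before $\delta$ reaches $2/\chi'$. Integrating, with $dt\le2\,d\chi/\chi^2$ in the second term, we get
$$0\le\Big(t+\frac1\chi\Big)-\Big(t'+\frac1{\chi'}\Big)\le C\Big(\frac\beta{\chi'}+\frac{\chi^2}N\Big).$$
This proves (a). It also shows that $\delta\chi'\to1$ uniformly on $I_\theta$, which together with (11) proves (b). ∎

We can now describe the components at the entrance of the window. The notations $O_{\mathbb P}$ and $o_{\mathbb P}$ refer to bounds in probability.

**Lemma 7.** *Let $\theta\to0$ with $\theta N^{1/3}\ge N^{1/10}$. At time $t_\theta$,*
$$\sum_i|\mathcal C_i|^2=N\bar\chi\big(1+O_{\mathbb P}(\theta^{3/2})\big),\qquad\sum_i|\mathcal C_i|^3=(\gamma+o_{\mathbb P}(1))N\bar\chi^3,\qquad|\mathcal C_1|=O_{\mathbb P}(\theta^{5/4}N^{2/3}).$$

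*Proof.* Write $\sum_i|\mathcal C_i|^r=\sum_v|\mathcal C(v)|^{r-1}$. By (2) and (7),
$$\operatorname{Var}\sum_i|\mathcal C_i|^r\le\mathbb E\sum_i|\mathcal C_i|^{2r}\le C_rN\bar\chi^{4r-3}.$$
The case $r=2$ gives the first and third estimates. By the case $r=3$, it remains to show that the expected number of ordered triples $(x,y,z)$ lying in one component is $(\gamma+o(1))N\bar\chi^3$.

Such a triple is joined by three edge-disjoint paths, either to one vertex or to three distinct vertices of one further edge. The BK inequality bounds the expectation by $(1+t(\gamma-1))N\chi_*^3$. This is the required upper bound, since $t_\theta\to1$.

For the lower bound, we count two kinds of configurations.

1. An edge $e$ with three distinct marked vertices. After $e$ is removed, all its vertices lie in distinct components, and those of the marked vertices contain $x$, $y$ and $z$.
2. Three edges that pairwise meet exactly in one vertex $w$, each with a marked vertex other than $w$. After they are removed, all their vertices lie in distinct components, and those of the marked vertices contain $x$, $y$ and $z$.

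In the incidence graph, the node $e$ or $w$ separates $x$, $y$ and $z$ pairwise. A connected triple has at most one such node, and this node determines the rest of the configuration. So each triple is counted at most once.

The total intensities of the two kinds are $t(\gamma-1)N$ and $t^3(1-O(\eta))N$. By Mecke's formula, Lemma 4 and Theorem 6(a), each unit of intensity contributes at least $(1-o(1))\bar\chi^3$. ∎

## 5. Size of the Components in the Critical Window

In Sections 5 and 6 and in Lemma 11, the value $\theta\le\theta_0$ is fixed and constants may depend on it. All estimates are uniform for $t\in I_\theta$. The next proof adapts the entropy comparison of [10, 15] and the splitting argument of [14].

**Lemma 8.** *For $t\in I_\theta$, we have $\chi_*\le CN^{1/3}$. Moreover, for every $v$ and every $m\ge N^{1/5}$,*
$$\mathbb P(|\mathcal C(v)|\ge m)\le C(m^{-1/2}+N^{-1/3}).\tag{12}$$

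*Proof.* Let $x=\min(\sqrt m,\theta N^{1/3})$, and let $t_0\le t_\theta$ be the time at which $\bar\chi=x$. Theorem 6(a) gives $t_0\ge1/2$, $\chi_*(t_0)\le2x$ and $t-t_0\le C/x$.

Explore $\mathcal C(v)$ by revealing the number of copies of each edge that meets the vertices found so far. The revealed edges have total weight at most $|\mathcal C(v)|$. The relative entropy of $\operatorname{Poisson}(t_0\omega)$ with respect to $\operatorname{Poisson}(t\omega)$ is at most $\omega(t-t_0)^2$. By the chain rule, the relative entropy of the exploration at time $t_0$ with respect to the one at time $t$ is at most $2x(t-t_0)^2\le C/x$.

Relative entropy dominates the squared Hellinger distance. Thus the probabilities $p$ and $p_0$ of $|\mathcal C(v)|\ge m$, at times $t$ and $t_0$, satisfy $(\sqrt p-\sqrt{p_0})^2\le C/x$. Markov's inequality gives $p_0\le2x/m\le2/x$, and (12) follows.

Now take $m=\lceil AN^{2/3}\rceil$. Summing (12) over $v$ shows that $\mathbb P(|\mathcal C_1|\ge m)\le1/2$ if the constant $A$ is large enough.

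Consider a breadth-first search tree of $\mathcal C(v)$, rooted at $v$. If it has at least $m$ vertices, choose a vertex $w$ whose subtree has at least $m$ vertices, while the subtree of each child vertex has fewer. Select child edges of $w$, with their descendants, until they carry at least $m-1$ vertices. They then carry at most $km$ vertices. Together with $w$ they form a connected piece with at least $m$ vertices, and removing them leaves a connected hypergraph containing $v$.

Repeating this, if $|\mathcal C(v)|\ge(1+jk)m$, we find $j+1$ edge-disjoint connected pieces with at least $m$ vertices each, one of them containing $v$. By the BK inequality,
$$\mathbb P\big(|\mathcal C(v)|\ge(1+jk)m\big)\le2^{-j}\,\mathbb P(|\mathcal C(v)|\ge m)\le C2^{-j}N^{-1/3}.$$
Summing this bound and (12) gives $\chi_*\le CN^{1/3}$. ∎

## 6. Contacts Between Components

Two components $\mathcal C_i$ and $\mathcal C_j$ are joined at a rate governed by
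$$\Delta_{ij}=\langle\mathbf 1_{\mathcal C_i},P\mathbf 1_{\mathcal C_j}\rangle.$$
In the complete graph this is essentially $|\mathcal C_i||\mathcal C_j|/N$. We show that the same holds here, on average.

**Theorem 9.** *Uniformly for $t\in I_\theta$,*
$$\mathbb E\sum_{i\ne j}|\mathcal C_i||\mathcal C_j|\,\Big|\Delta_{ij}-\frac{|\mathcal C_i||\mathcal C_j|}N\Big|=o(N^{5/3}).$$

*Proof.* Choose $t'$ and $K$ as in Theorem 6(b). By Lemma 8, $T$ is $CN^{1/3}$-spread. Since $T'\le R$, the matrix $T'$ is $N^{1/8}$-spread.

Condition on $\mathcal C(u)=S$. Put $f=P\mathbf 1_S$, whose mean is $\bar f=|S|/N$. Let
$$Y(S)=\mathbb E\Big[\sum_{\mathcal C\ne S}\big(\langle f,\mathbf 1_{\mathcal C}\rangle-\bar f|\mathcal C|\big)^2\ \Big|\ \mathcal C(u)=S\Big],$$
where the sum is over the other components. Expanding the square gives
$$Y(S)=\langle f,T^Sf\rangle-2\bar f\langle f,\chi^S\rangle+\bar f^2\langle\mathbf 1,\chi^S\rangle.$$

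By (3) and Theorem 6(b),
$$\langle f,T^Sf\rangle\le\langle f,Rf\rangle+(1+o(1))\,\bar f\langle f,\chi^S\rangle.$$
Next, iterate Lemma 5 $K$ times. We have $K(\eta+N^{1/8+2/3-1})\to0$ and $\sum_{i<K}Q^i(I+T'P)\le R(I+P)$. Hence
$$\langle f,\chi^S\rangle\ge\bar f\langle\mathbf 1,\chi^S\rangle-o(1)\chi_*|S|-C\chi_*\langle f,R(I+P)\mathbf 1_S\rangle.$$
All error terms are uniform in $S$. With $W=PR(I+P)$, these two bounds give
$$Y(S)\le o(1)\,\frac{\chi_*|S|^2}N+C\Big(1+\frac{\chi_*|S|}N\Big)\langle\mathbf 1_S,W\mathbf 1_S\rangle.\tag{13}$$
By (6) and Lemma 2,
$$\mathbb E\langle\mathbf 1_{\mathcal C(u)},W\mathbf 1_{\mathcal C(u)}\rangle\le C\chi_*\|TWT\|=o(N^{1/3}).$$

Fix $\varepsilon\in(0,1)$, and call a component *large* if it has at least $\varepsilon N^{2/3}$ vertices. Divide (13) by $|S|$, take the expectation on the event that $S$ is large, and sum over $u$. This gives
$$\mathbb E\sum_{i\text{ large}}\ \sum_{j\ne i}\Big(\Delta_{ij}-\frac{|\mathcal C_i||\mathcal C_j|}N\Big)^2=o(N^{2/3}).$$
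By (2), $\mathbb E\sum_{i\ne j}|\mathcal C_i|^2|\mathcal C_j|^2\le N^2\chi_*^2\le CN^{8/3}$. By the Cauchy–Schwarz inequality, the terms with $\mathcal C_i$ large contribute $o(N^{5/3})$ to the sum in the theorem.

For the other terms, bound the absolute value of the difference by the sum. By (2) and (12), they contribute at most
$$2\chi_*\sum_u\mathbb E\big[|\mathcal C(u)|;\ |\mathcal C(u)|<\varepsilon N^{2/3}\big]\le(C\sqrt\varepsilon+o(1))N^{5/3}.$$
Let $N\to\infty$ and then $\varepsilon\to0$. ∎

## 7. Structure of Hypergraphs in the Critical Window

Set $\alpha=\gamma^{1/3}N^{-2/3}$ and $X(t)=\alpha(|\mathcal C_1|,|\mathcal C_2|,\dots)$. One unit of coalescent time will correspond to a duration $N\alpha^2=\gamma^{2/3}N^{-1/3}$.

A *test function* is a function of the form
$$f(x)=\exp\Big(-\sum_{r=2}^mb_r\sigma_r(x)\Big),\qquad b_2,\dots,b_m>0.$$
We write $x^{ij}$ for the vector obtained from $x$ by merging the masses $x_i$ and $x_j$.

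**Lemma 10.** *For every test function $f$ there is a constant $C_f$ such that, for all finite vectors $x$ and all $q\ge0$,*
$$|\Pi_qf(x^{ij})-\Pi_qf(x)|\le C_f(1+q)^2x_ix_j.$$

*Proof.* For any $y$,
$$0\le f(y)-f(y^{ij})\le C_f\,y_iy_j(1+y_i+y_j)^mf(y)\le C'_f\,y_iy_j\exp(-b_2\sigma_2(y)/2).$$
The coalescent started from $x^{ij}$ is obtained from the random graph on $x$ by adding the edge $ij$. This changes nothing if $i$ and $j$ are already connected.

Expose the graph on the indices other than $i$ and $j$, and let $z$ be the vector of its component masses. If $i$ and $j$ are not connected, their components have masses
$$x_i+\sum_lz_l\xi_l\qquad\text{and}\qquad x_j+\sum_lz_l\xi'_l.$$
Here the indicators $\xi_l$ and $\xi'_l$ are independent, with means at most $qx_iz_l$ and $qx_jz_l$. The final value of $\sigma_2$ is at least $\sigma_2(z)$. So the conditional mean of the difference is at most
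$$C'_f\,x_ix_j\,(1+q\sigma_2(z))^2\exp(-b_2\sigma_2(z)/2),$$
which gives the required bound uniformly in $z$. ∎

**Lemma 11.** *Fix $\theta\le\theta_0$ and a test function $f$. Uniformly for $t_1\le t_2$ in $I_\theta$,*
$$\mathbb E\,\Big|\,\mathbb E\big[f(X(t_2))\mid(G_t)_{t\le t_1}\big]-\Pi_{(t_2-t_1)/(N\alpha^2)}f(X(t_1))\Big|\to0.$$

*Proof.* Let $F=F_t=\Pi_{(t_2-t)/(N\alpha^2)}f$. Write $X^e$ for the masses after the edge $e$ is added. The drift of the process $F_t(X(t))$ is
$$\sum_e\omega_e\big(F(X^e)-F(X)\big)-\sum_{i<j}\frac{|\mathcal C_i||\mathcal C_j|}N\big(F(X^{ij})-F(X)\big).$$
Since $I_\theta$ has length $O(N^{-1/3})$, it suffices to show that the expected absolute value of the drift is $o(N^{1/3})$.

Replace $F(X^e)-F(X)$ by the sum, over the pairs $\{u,v\}\subset e$, of the change in $F$ caused by joining only $u$ and $v$. The drift then becomes
$$\sum_{i<j}\Big(\Delta_{ij}-\frac{|\mathcal C_i||\mathcal C_j|}N\Big)\big(F(X^{ij})-F(X)\big).$$
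By Lemma 10 and Theorem 9, its expected absolute value is $o(\alpha^2N^{5/3})=o(N^{1/3})$.

It remains to bound the error made in this replacement. Merge the components met by $e$ one at a time, starting with the two largest. By Lemma 10, the error for $e$ is at most $C\alpha^2$ times the sum, over distinct $u,v,w\in e$, of the following two quantities:

- $|\mathcal C(u)||\mathcal C(v)|$, on the event $\mathcal C(w)=\mathcal C(u)\ne\mathcal C(v)$;
- $|\mathcal C(u)|\min(|\mathcal C(v)|,|\mathcal C(w)|)$, on the event that the three components are distinct.

By (2), (5) and Lemma 2, the first has mean at most $C\chi_*^2(\eta+N^{-1/3})=o(N^{2/3})$. Exposing the components in turn and using Lemma 8, the second has mean at most
$$\chi_*\sum_{m\ge1}\mathbb P(|\mathcal C(v)|\ge m)\,\mathbb P(|\mathcal C(w)|\ge m)\le\chi_*\big(N^{1/5}+CN^{-1/10}\chi_*\big)=o(N^{2/3}).$$
As $\sum_e\omega_e\le N$, the total expected error is $o(\alpha^2N^{5/3})=o(N^{1/3})$. ∎

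*Proof of Theorem 1.* By a diagonal argument, choose $\theta=\theta_N\to0$ so slowly that $\theta N^{1/3}\ge N^{1/10}$ and that the conclusion of Lemma 11 still holds for every test function with rational coefficients. Define
$$t_c=t_\theta+1/\bar\chi(t_\theta),$$
the midpoint of $I_\theta$. Theorem 6(a) gives the stated bounds on $t_c$.

Let $t=t_c+(\lambda+o(1))N\alpha^2$, which lies in $I_\theta$ for large $N$. Put
$$x=X(t_\theta),\qquad q=\frac{t-t_\theta}{N\alpha^2}=\frac1{N\alpha^2\bar\chi(t_\theta)}+\lambda+o(1).$$
The quantity $N\alpha^2\bar\chi(t_\theta)$ equals $\gamma^{2/3}\theta$. Lemma 7 therefore gives
$$q-\frac1{\sigma_2(x)}=\lambda+o(1)+O_{\mathbb P}(\theta^{1/2}),\qquad\frac{\sigma_3(x)}{\sigma_2(x)^3}=1+o_{\mathbb P}(1),\qquad\frac{x_1}{\sigma_2(x)}=O_{\mathbb P}(\theta^{1/4}).$$
So (1) holds in probability, and $\Pi_qf(x)\to\mathbb Ef(Z(\lambda))$ in probability. By Lemma 11,
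$$\mathbb Ef(X(t))\to\mathbb Ef(Z(\lambda))$$
for all test functions with rational coefficients.

These expectations are joint Laplace transforms of the power sums. Hence $(\sigma_r(X(t)))_{r\ge2}$ converges in law to $(\sigma_r(Z(\lambda)))_{r\ge2}$.

The map $x\mapsto(\sigma_r(x))_{r\ge2}$ is a homeomorphism of $\ell^2_\downarrow$ onto its image. Indeed, suppose that all the power sums of a sequence of vectors converge to those of $x$. Every coordinatewise limit point has the same $\sigma_r$ as $x$ for $r\ge3$, so it equals $x$. Convergence of $\sigma_2$ then gives convergence in $\ell^2$. This proves that $X(t)\to Z(\lambda)$ in law.

For joint convergence at $\lambda_1<\dots<\lambda_m$, we use induction on $m$. The joint laws are tight, because their marginals converge. Multiply a test function $f$ at the last time by a bounded continuous function of the earlier states. By Lemma 11, we may replace $f$ by $\Pi_{\lambda_m-\lambda_{m-1}}f$, evaluated at the previous time. This function is bounded and continuous, so the induction hypothesis identifies the limit. ∎

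## 8. Birth of the High-Order Giant Component

Fix integers $r>j\ge1$. Each $r$-subset of $\{1,\dots,n\}$ is an edge with probability $p$, independently. The *$j$-components* are the classes of the equivalence relation on $j$-subsets generated by lying in a common edge. Their size is their number of $j$-subsets. Put
$$N=\binom nj,\qquad M=\binom rj,\qquad p_0=\frac1{(M-1)\binom{n-j}{r-j}}.$$
At $p=p_0$, the branching process that approximates a $j$-component has mean offspring exactly $1$.

**Theorem 12.** *There is $p_c=p_c(n)$ such that, for*
$$p=p_c\big(1+\lambda(M-1)^{2/3}N^{-1/3}\big),$$
*the ordered sizes of the $j$-components, multiplied by $(M-1)^{1/3}N^{-2/3}$, converge in law to $Z(\lambda)$ in $\ell^2_\downarrow$. For $j\le2$, one can take $p_c=p_0$. For $j\ge3$,*
$$p_c/p_0-1=\Theta(1/n).$$

*Proof.* Let $V$ be the set of $j$-subsets. For each $r$-subset, give weight $p_0$ to the family of its $M$ subsets of size $j$. This model is transitive, satisfies (H1), and has $\gamma=M-1$.

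If $|u\setminus v|=i\ge1$, then $P(u,v)=p_0\binom{n-j-i}{r-j-i}$. This is $\Theta(1/n)$ for $i=1$ and $O(n^{-2})$ otherwise. So $\eta=\Theta(1/n)$.

Changing one point at a time shows that $P^j(u,v)\ge c/N$ for disjoint $u$ and $v$, with a constant $c>0$. Hence $P^{2j}(u,v)\ge c'/N$ for all $u$ and $v$. Every nontrivial eigenvalue of $P$ then has modulus at most $(1-c')^{1/(2j)}$, which gives (H2).

We apply Theorem 1 with $p=1-\exp(-tp_0)$ and $p_c=1-\exp(-t_cp_0)$. Since $p_0=O(1/n)$, we obtain the convergence, together with
$$|p_c/p_0-1|=O(1/n)+o(N^{-1/3}).$$
For $j\le2$ this is $o(N^{-1/3})$, so $p_c$ can be replaced by $p_0$. For $j\ge3$ it is $O(1/n)$.

For the lower bound, use the parameter $y=p/p_0$. Counting walks and discarding the closed walks of length two gives, for $y<1$,
$$\chi\le\frac1{1-y}-y^2P^2(u,u),\qquad\text{where }P^2(u,u)=\Theta(1/n).$$
So $y+1/\chi\ge1+c''/n$ at $y=1/2$, with a constant $c''>0$. Russo's formula and the BK inequality give $d\chi/dy\le\chi^2$, so $y+1/\chi$ is nondecreasing. Finally, the definition of $t_c$ shows that $p_c/p_0$ equals the value of $y+1/\chi$ at time $t_\theta$, up to $O(p_0/\chi)=o(1/n)$. ∎

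For $j\ge4$, the shift $1/n$ is much larger than the width $n^{-j/3}$ of the window. Take $p=(1+\varepsilon)p_0$, where $\varepsilon=c/n$ and $c>0$ is small. Then $\varepsilon^3n^j\to\infty$. However, by monotonicity and since $Z(\lambda)\to0$ as $\lambda\to-\infty$, the largest $j$-component has size $o_{\mathbb P}(n^{2j/3})$, far below $\varepsilon n^j$. So for $j\ge4$, the condition $\varepsilon^3n^j\to\infty$ alone cannot ensure the giant component found in [8]. A shift of the same nature occurs for Hamming graphs [12].

The verification of (H1)–(H4) is unchanged when finitely many edge sizes larger than $j$ are mixed, since $P$ is then a convex combination of the matrices above. Theorem 1 therefore also gives the critical window for the $j$-components of non-uniform hypergraphs.

## 9. Future Directions

Theorem 1 describes the window itself. We expect the largest component at time $t_c+\varepsilon$ to have $(2/\gamma+o(1))\varepsilon N$ vertices whenever $N^{-1/3}\ll\varepsilon\ll1$, but we have not proved this.

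We also expect (H4) to be unnecessary. Without it, $\chi(v)$ need not be uniformly close to its mean, and the maxima used here would have to be replaced by averages.

At fixed degree, our result gives an approximation that improves with the degree, but not an exact limit. Short cycles then modify the scaling constants. They also contribute to the excess of the large components, so an extension of the laws of [16, 20] to the present models should count only long cycles.

## References

1. M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. *J. Stat. Phys.* 36, 1984.
2. D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. *Ann. Probab.* 25, 1997.
3. J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. *J. Appl. Probab.* 22, 1985.
4. S. Bhamidi, N. Broutin, S. Sen and X. Wang. Scaling limits of random graph models at criticality: universality and the basin of attraction of the Erdős–Rényi random graph. arXiv:1411.3417.
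5. A. Blanc-Renaudie, N. Broutin and A. Nachmias. The scaling limit of critical hypercube percolation. arXiv:2401.16365.
6. B. Bollobás and O. Riordan. Asymptotic normality of the size of the giant component in a random hypergraph. *Random Structures Algorithms* 41, 2012.
7. C. Borgs, J. Chayes, R. van der Hofstad, G. Slade and J. Spencer. Random subgraphs of finite graphs I: the scaling window under the triangle condition. *Random Structures Algorithms* 27, 2005.
8. O. Cooley, M. Kang and C. Koch. The size of the giant high-order component in random hypergraphs. *Random Structures Algorithms* 53, 2018.
9. O. Cooley, M. Kang and Y. Person. Largest components in random hypergraphs. *Combin. Probab. Comput.* 27, 2018.
10. V. Dewan and S. Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. *Probab. Theory Related Fields* 185, 2023.
11. P. Erdős and A. Rényi. On the evolution of random graphs. *Publ. Math. Inst. Hungar. Acad. Sci.* 5, 1960.
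12. L. Federico, R. van der Hofstad, F. den Hollander and T. Hulshof. Expansion of percolation critical points for Hamming graphs. *Combin. Probab. Comput.* 29, 2020.
13. R. van der Hofstad and A. Nachmias. Hypercube percolation. *J. Eur. Math. Soc.* 19, 2017.
14. T. Hutchcroft. Power-law bounds for critical long-range percolation below the upper-critical dimension. *Probab. Theory Related Fields* 181, 2021.
15. T. Hutchcroft. On the derivation of mean-field percolation critical exponents from the triangle condition. *J. Stat. Phys.* 189, 2022.
16. S. Janson, D. E. Knuth, T. Łuczak and B. Pittel. The birth of the giant component. *Random Structures Algorithms* 4, 1993.
17. M. Karoński and T. Łuczak. The phase transition in a random hypergraph. *J. Comput. Appl. Math.* 142, 2002.
18. G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.
19. A. Nachmias. Mean-field conditions for percolation on finite graphs. *Geom. Funct. Anal.* 19, 2009.
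20. É. de Panafieu. Phase transition of random non-uniform hypergraphs. arXiv:1304.5932.
21. J. Schmidt-Pruzan and E. Shamir. Component structure in the evolution of random hypergraphs. *Combinatorica* 5, 1985.
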